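\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\allowdisplaybreaks[2]
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Page's Formula for Mixed States: \\ The Average von Neumann Entropy of a Subsystem over a Unitary Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Page's formula gives the average entropy of a subsystem of a random pure state. For a random mixed state with a prescribed spectrum, Zhang and Xiang~[Quantum Inf. Process. \textbf{16}, 112 (2017)] bounded this average from below and left its closed form undetermined. We obtain the closed form for all subsystem dimensions $m$ and $n$ and for all spectra. In particular, if the spectrum is flat and of rank $r\leq m/n$, the average entropy of the subsystem of dimension $m$ is
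\begin{equation*}
\ln r+\psi_{0}(mn+1)-\psi_{0}(m)-\frac{n+1}{2m}-\frac{n^{2}-1}{r}\sum_{b=1}^{r-1}\frac{r-b}{mn-b},
\end{equation*}
where $\psi_{0}$ is the digamma function.
\end{abstract}

\maketitle

\section{Background and the Problem}\label{sec:intro}
Let $A$ and $B$ be quantum systems of dimensions $m\geq2$ and $n\geq2$, either of which may be the larger, and put $N=mn$. Fix nonnegative numbers $\bm{x}=(x_{1},\dots,x_{N})$ with sum one and let $X=\operatorname{diag}(\bm{x})$. A random state of $AB$ with this spectrum, and its reduced state on $A$, are
\begin{equation}\label{eq:model}
\rho=UXU^{\dag},\qquad\rho_{A}=\tr_{B}\rho,
\end{equation}
where $U$ is a Haar distributed $N\times N$ unitary matrix. The model describes a mixed state, such as a thermal state, after a scrambling evolution of the closed system. It also describes one half of an entangled pair encoded by a random isometry, as in the black hole model of Hayden and Preskill~\cite{HP}. The global entropy $S_{0}=-\sum_{i}x_{i}\ln x_{i}$ does not depend on $U$, whereas the subsystem entropy
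\begin{equation}
S=-\tr\left(\rho_{A}\ln\rho_{A}\right)
\end{equation}
is random. The problem is to find its mean $\E_{U}[S]$.

For a pure state and $n\leq m$, the mean is
\begin{equation}\label{eq:page}
S_{\rm P}=\psi_{0}(mn+1)-\psi_{0}(m)-\frac{n+1}{2m},
\end{equation}
with $\psi_{0}=\Gamma'/\Gamma$. This was conjectured by Page~\cite{Page} and proved in~\cite{FK,SR,Sen}. The variance was conjectured by Vivo, Pato, and Oshanin~\cite{VPO} and proved by Wei~\cite{Wei}. An algebraic approach to the pure state moments appears in~\cite{vG}.

The mixed state problem was taken up by Zhang and Xiang~\cite{ZX}. They computed the average linear entropy and gave a lower bound for $\E_{U}[S]$, but not a closed form. The joint law of the eigenvalues of $\rho_{A}$ has been described through an algorithm by Christandl, Doran, Kousidis, and Walter~\cite{CDKW}, through a multiple Fourier integral by Collins and McSwiggen~\cite{CM}, and through Weingarten sums for its moments by Matsumoto and McSwiggen~\cite{MM}. More recently, Zhang~\cite{Zhang} derived explicit densities in low dimensions, including two qubits, and a scaling limit of the average entropy was computed for the related Grassmannian ensemble~\cite{Grass}. To our knowledge, no formula for $\E_{U}[S]$ in general dimensions has been given.

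To state the solution, we write $s_{\lambda}$ for the Schur polynomial of a partition $\lambda$, $\lambda'$ for the conjugate partition, and $1^{n}$ for a list of $n$ ones. Let
\begin{equation}
[p]_{\lambda}=\prod_{(i,j)\in\lambda}(p+j-i),\qquad c_{p}=\prod_{j=0}^{p-1}j!,\qquad M=n(m-1),\qquad d=nM,\qquad K=\frac{c_{N}}{c_{n}c_{M}}.
\end{equation}
For $\bm{y}\in\mathbb{R}^{M}$, define
\begin{equation}\label{eq:P}
P_{l}(\bm{y})=\sum_{|\lambda|=l}\frac{s_{\lambda'}(1^{n})\,s_{\lambda}(\bm{y})}{[M]_{\lambda}},
\end{equation}
where $\lambda$ has at most $M$ parts. Thus $P_{0}=1$ and $P_{1}=\sum_{j}y_{j}/(m-1)$. For a set $I\subset\{1,\dots,N\}$ of $n$ elements, put
\begin{equation}
\sigma_{I}=\sum_{i\in I}x_{i},\qquad D_{I}=\prod_{i\in I}\prod_{j\notin I}(x_{i}-x_{j}),\qquad\bm{y}_{I}=\left(x_{j}-\frac{\sigma_{I}}{n}\right)_{j\notin I},
\end{equation}
and
\begin{equation}\label{eq:a}
a_{I,l}=(-1)^{m-1}K\binom{mn^{2}-2-l}{m-1-l}\frac{P_{l}(\bm{y}_{I})}{D_{I}},\qquad l=0,\dots,m-1.
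\end{equation}
Our main result is that, for all $m,n\geq2$ and distinct $x_{1},\dots,x_{N}$,
\begin{equation}\label{eq:main}
\boxed{\;\E_{U}[S]=\sum_{|I|=n}\sum_{l=0}^{m-1}a_{I,l}\frac{\sigma_{I}^{d-l+1}}{(d-l+1)!}\big(\psi_{0}(d-l+2)-\psi_{0}(2)-\ln\sigma_{I}\big).\;}
\end{equation}
We prove it by finding the mean eigenvalue density of $\rho_{A}$, given in~(\ref{eq:density}).

Degenerate spectra are covered by two further formulas. Let $r$ be the rank of $\rho$. If $nr\geq m-1$, then~(\ref{eq:main}) turns into the finite sum of residues~(\ref{eq:conf}). If $nr\leq m$, the answer is much shorter. With $x_{1},\dots,x_{r}$ denoting the nonzero eigenvalues,
\begin{equation}\label{eq:low}
\boxed{\;\E_{U}[S]=S_{0}+S_{\rm P}-(n^{2}-1)\,Q(\bm{x}),\;}
\end{equation}
where
\begin{equation}\label{eq:Q}
Q(\bm{x})=\sum_{i=1}^{r}x_{i}\ln x_{i}\Bigg(1-N\int_{0}^{1}t^{N-r}\prod_{\substack{j=1\\j\neq i}}^{r}\frac{tx_{i}-x_{j}}{x_{i}-x_{j}}\dd t\Bigg).
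\end{equation}
The function $Q$ extends analytically to repeated positive eigenvalues. It vanishes for $r=1$, which returns Page's formula.

Our method extends the moment conversion used by Page~\cite{Page} and Wei~\cite{Wei}. They remove the trace constraint by attaching an independent gamma variable, compute in the Laguerre ensemble, and convert back. Here the whole spectrum is constrained, so we attach an independent Wishart matrix. Converting back then means dividing by $[N]_{\lambda}$ separately for each Schur polynomial. This conversion is set up in Sec.~\ref{sec:relation} and leads to a contour integral. In Sec.~\ref{sec:residues} we show that only one family of residues contributes, and deduce~(\ref{eq:main}). Degenerate spectra and special cases are treated in Sec.~\ref{sec:deg}. The identities needed along the way are collected in the Appendix.

\section{Moments of an Induced Matrix in the Laguerre Ensemble}\label{sec:relation}
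\subsection{Moment Relation}
The condition $\sum_{i}x_{i}=1$ is not used in this section or the next. A Gaussian matrix will mean one with independent standard complex normal entries. A symmetric polynomial of a Hermitian matrix is evaluated at its eigenvalues. We write $\bm{x}^{(n)}$ for the list in which each entry of $\bm{x}$ is repeated $n$ times.

Let $Z$ be an $N\times N$ Gaussian matrix and consider the induced matrix
\begin{equation}
Y=ZXZ^{\dag}.
\end{equation}
Its law is invariant under unitary conjugation. Hence $Y$ is distributed as $U\operatorname{diag}(\bm{\theta})U^{\dag}$, where the eigenvalues $\bm{\theta}$ are independent of the Haar matrix $U$. In other words, $Y$ follows the model~(\ref{eq:model}) with a random spectrum. The advantage of $Y$ is that its partial trace is again a correlated Wishart matrix. Indeed, if $Z_{1},\dots,Z_{n}$ are the $m\times N$ blocks of $Z$ that belong to the basis vectors of $B$, then
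\begin{equation}\label{eq:ptr}
\tr_{B}Y=\sum_{b=1}^{n}Z_{b}XZ_{b}^{\dag}=\widetilde{Z}\left(\mathbb{I}_{n}\otimes X\right)\widetilde{Z}^{\dag},
\end{equation}
where $\widetilde{Z}=(Z_{1},\dots,Z_{n})$ is Gaussian with $m$ rows.

Fix a partition $\mu$. The average $f(\bm{x})=\E_{U}[s_{\mu}(\rho_{A})]$ is a symmetric polynomial in $\bm{x}$, so it has an expansion $f=\sum_{\lambda}f_{\lambda}s_{\lambda}$ over partitions with at most $N$ parts. By the independence of $U$ and $\bm{\theta}$, we have $\E_{Z}[f(Y)]=\E_{Z}[s_{\mu}(\tr_{B}Y)]$. Applying the Wishart moment formula~(\ref{eq:A1}) to both sides, with~(\ref{eq:ptr}) on the right, gives
\begin{equation}
\sum_{\lambda}f_{\lambda}\,[N]_{\lambda}\,s_{\lambda}(\bm{x})=[m]_{\mu}\,s_{\mu}\big(\bm{x}^{(n)}\big).
\end{equation}
Let $\B_{p}$ be the linear map on symmetric power series in $p$ variables defined by $\B_{p}[s_{\lambda}]=s_{\lambda}/[p]_{\lambda}$. We have proved the moment relation
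\begin{equation}\label{eq:relation}
\E_{U}\left[s_{\mu}(\rho_{A})\right]=[m]_{\mu}\,\B_{N}\big[s_{\mu}\big(\bm{x}^{(n)}\big)\big],
\end{equation}
where $\B_{N}$ acts in the variables $\bm{x}$. The derivation holds for all real $\bm{x}$ and also for $m=1$.

One consequence will be needed later. By~(\ref{eq:A4}) and~(\ref{eq:P}),
\begin{equation}\label{eq:L}
\mathcal{L}(v;\bm{y}):=\B_{M}\Bigg[\prod_{j=1}^{M}(1-vy_{j})^{n}\Bigg]=\sum_{l\geq0}(-v)^{l}P_{l}(\bm{y}),\qquad P_{l}(\bm{y})=\B_{M}\big[s_{(1^{l})}\big(\bm{y}^{(n)}\big)\big].
\end{equation}
Apply~(\ref{eq:relation}) with $m-1$ in place of $m$ and with $\mu=(1^{l})$. Since $[m-1]_{(1^{l})}=(m-1)!/(m-1-l)!$, we obtain
\begin{equation}
\E_{V}\left[\det\left(t-\tr_{B}\left(V\operatorname{diag}(\bm{y})V^{\dag}\right)\right)\right]=(m-1)!\sum_{l=0}^{m-1}(-1)^{l}P_{l}(\bm{y})\frac{t^{m-1-l}}{(m-1-l)!},
\end{equation}
where $V$ is a Haar unitary matrix on $\mathbb{C}^{m-1}\otimes\mathbb{C}^{n}$. Adding a constant $a$ to every $y_{j}$ replaces $t$ by $t-na$ on the left. Comparing powers of $t$ gives $P_{l}(\bm{y}+a)=\sum_{j=0}^{l}(na)^{j}P_{l-j}(\bm{y})/j!$ for $l\leq m-1$. Equivalently,
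\begin{equation}\label{eq:shift}
\mathcal{L}(v;\bm{y}+a)\equiv\e^{-nav}\mathcal{L}(v;\bm{y})\pmod{v^{m}}.
\end{equation}

\subsection{Calculation of the Spectral Moments}
As in the work of Hanlon, Stanley, and Stembridge on Wishart moments~\cite{HSS}, we expand $\tr\rho_{A}^{k}$ in Schur polynomials of hook shape. Let $[z^{j}]$ denote extraction of the coefficient of $z^{j}$. For $0\leq b\leq k-1$,
\begin{equation}
[m]_{(k-b,1^{b})}=(m-b)(m-b+1)\cdots(m-b+k-1)=k!\,[z^{m-1}]\,\frac{z^{b}}{(1-z)^{k+1}},
\end{equation}
where both sides vanish if $b\geq m$. Therefore~(\ref{eq:A2}) and~(\ref{eq:relation}) give, for $k\geq1$,
\begin{equation}
\E_{U}\left[\tr\rho_{A}^{k}\right]=k!\,[z^{m-1}]\,(1-z)^{-k-1}\sum_{b=0}^{k-1}(-z)^{b}\,\B_{N}\big[s_{(k-b,1^{b})}\big(\bm{x}^{(n)}\big)\big].
\end{equation}
The sum over $b$ is evaluated by~(\ref{eq:A3}). With
\begin{equation}
\Phi(w,z)=\B_{N}\Bigg[\prod_{i=1}^{N}\left(\frac{1-zwx_{i}}{1-wx_{i}}\right)^{n}\Bigg],
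\end{equation}
the result is
\begin{equation}\label{eq:mom}
\E_{U}\left[\tr\rho_{A}^{k}\right]=k!\,[z^{m-1}]\,(1-z)^{-k-2}\,[w^{k}]\,\Phi(w,z).
\end{equation}
This also holds for $k=0$, where both sides equal $m$.

The argument of $\B_{N}$ in $\Phi$ is a product over the variables, so~(\ref{eq:A5}) applies. Write $\Delta(\bm{x})=\prod_{i<j}(x_{i}-x_{j})$ and $v=zw$. Then
\begin{equation}\label{eq:contour}
\Delta(\bm{x})\,\Phi(w,z)=c_{N}\oint\!\cdots\!\oint\Delta(-\bm{s})\prod_{i=1}^{N}\frac{\e^{s_{i}x_{i}}}{s_{i}^{N}}\left(\frac{s_{i}-v}{s_{i}-w}\right)^{n}\frac{\mathrm{d}s_{i}}{2\pi\mathrm{i}},
\end{equation}
where each contour encloses $0$ and $w$. In particular, $\Phi$ is entire in $w$ and polynomial in $z$. By~(\ref{eq:mom}), we need it only modulo $z^{m}$.

\section{Simplification of Residues}\label{sec:residues}
Assume that the $x_{i}$ are distinct and nonnegative, and fix $w\neq0$. Splitting each contour in~(\ref{eq:contour}) into small circles around $0$ and $w$ gives
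\begin{equation}
\Delta(\bm{x})\,\Phi(w,z)=c_{N}\sum_{I\subset\{1,\dots,N\}}R_{I},
\end{equation}
where $R_{I}$ is the residue at $s_{i}=w$ for $i\in I$ and $s_{j}=0$ for $j\notin I$. Relabeling the variables changes $\Delta(\bm{x})$ and $\Delta(-\bm{s})$ by the same sign, so in computing $R_{I}/\Delta(\bm{x})$ we may take $I=\{1,\dots,p\}$. Let one prime denote the first $p$ variables and two primes the others. Then
\begin{equation}\label{eq:split}
\Delta(-\bm{s})=\Delta(-\bm{s}')\,\Delta(-\bm{s}'')\prod_{i\leq p<j}(s_{j}-s_{i}),
\end{equation}
and the last product is symmetric in each of the two groups. There are three cases.

\emph{The case $p>n$.} The $p$ variables $\bm{s}'$ have poles of order at most $n<p$ at $w$. Hence $R_{I}=0$ by~(\ref{eq:A7}).

\emph{The case $p<n$.} Now $\bm{s}''$ consists of $p''=N-p\geq M+1$ variables. Apart from $\Delta(-\bm{s}'')$ and the exponentials, the integrand depends on them through the product of
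\begin{equation}\label{eq:small}
\prod_{j>p}s_{j}^{-N}(s_{j}-v)^{n}
\end{equation}
and a symmetric function that is holomorphic at $\bm{s}''=0$ and independent of $v$. The coefficient of $v^{l}$ in~(\ref{eq:small}) is symmetric and homogeneous of degree $-p''M-l$. For $l\leq M$, this degree is greater than $-(p'')^{2}$, because $p''(p''-M)\geq M+1$. Multiplication by the holomorphic factor can only raise the degree. By~(\ref{eq:A6}), the residue in $\bm{s}''$ is therefore divisible by $v^{M+1}$. The remaining factors are polynomial in $v$, and $M+1\geq m$. Thus $R_{I}\equiv0\pmod{z^{m}}$.

\emph{The case $p=n$.} By~(\ref{eq:A7}), the residue in $\bm{s}'$ is obtained by setting $s_{1}=\dots=s_{n}=w$ in the regular symmetric factors. The last product in~(\ref{eq:split}) then becomes $\prod_{j>n}(s_{j}-w)^{n}$, which cancels the denominators of the other variables. This leaves
\begin{align}
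R_{I}&=\frac{\Delta(\bm{x}')}{c_{n}}\,\e^{w\sigma_{I}}\frac{(w-v)^{n^{2}}}{w^{nN}}\Res_{\bm{s}''=0}\Delta(-\bm{s}'')\prod_{j>n}\frac{\e^{s_{j}x_{j}}}{s_{j}^{M}}\left(1-\frac{v}{s_{j}}\right)^{n}\nonumber\\
&=\frac{\Delta(\bm{x}')\Delta(\bm{x}'')}{c_{n}c_{M}}\,(1-z)^{n^{2}}w^{-d}\,\e^{w\sigma_{I}}\mathcal{L}(v;\bm{x}''),
\end{align}
where the second line uses~(\ref{eq:A5}) in $M$ variables and the definition~(\ref{eq:L}).

We now combine the three cases. We have $\Delta(\bm{x})=\Delta(\bm{x}')\Delta(\bm{x}'')D_{I}$. Moreover, (\ref{eq:shift}) with $a=-\sigma_{I}/n$ gives $\e^{v\sigma_{I}}\mathcal{L}(v;\bm{x}'')\equiv\mathcal{L}(v;\bm{y}_{I})$ modulo $v^{m}$. Hence
\begin{equation}\label{eq:Phi}
\Phi(w,z)\equiv K(1-z)^{n^{2}}\sum_{|I|=n}\frac{\e^{(1-z)w\sigma_{I}}}{D_{I}}\sum_{l=0}^{m-1}(-z)^{l}P_{l}(\bm{y}_{I})\,w^{l-d}\pmod{z^{m}}.
\end{equation}
This holds for every $w\neq0$, so the coefficients of $w^{k}$ on the two sides agree. The coefficient of $w^{k}$ in $w^{l-d}\e^{(1-z)w\sigma_{I}}$ is $((1-z)\sigma_{I})^{k+d-l}/(k+d-l)!$. When we insert it into~(\ref{eq:mom}), the total power of $1-z$ is $n^{2}+d-2-l=mn^{2}-2-l$, which is independent of $k$. Since
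\begin{equation}
[z^{m-1}]\,(-z)^{l}(1-z)^{mn^{2}-2-l}=(-1)^{m-1}\binom{mn^{2}-2-l}{m-1-l},
\end{equation}
the definition~(\ref{eq:a}) yields
\begin{equation}\label{eq:intmom}
\E_{U}\left[\tr\rho_{A}^{k}\right]=\sum_{|I|=n}\sum_{l=0}^{m-1}a_{I,l}\frac{k!\,\sigma_{I}^{k+d-l}}{(k+d-l)!},\qquad k=0,1,2,\dots.
\end{equation}

It remains to pass from integer moments to the entropy. Note that $d-l\geq(n^{2}-1)(m-1)\geq3$. By the beta integral, the right side of~(\ref{eq:intmom}) equals $\int_{0}^{\infty}t^{k}\varrho(t)\dd t$, where
\begin{equation}\label{eq:density}
\varrho(t)=\sum_{|I|=n}\sum_{l=0}^{m-1}a_{I,l}\frac{\max(\sigma_{I}-t,0)^{d-l-1}}{(d-l-1)!},\qquad t\geq0.
\end{equation}
Both the spectrum of $\rho_{A}$ and the support of $\varrho$ lie in $[0,\tr X]$. By the Weierstrass approximation theorem, $\E_{U}[\tr\varphi(\rho_{A})]=\int_{0}^{\infty}\varphi(t)\varrho(t)\dd t$ for every continuous $\varphi$. Thus $\varrho$ is the mean eigenvalue density of $\rho_{A}$, normalized to total mass $m$. In particular,
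\begin{equation}
\E_{U}\left[\tr\rho_{A}^{q}\right]=\sum_{|I|=n}\sum_{l=0}^{m-1}a_{I,l}\frac{\Gamma(q+1)\,\sigma_{I}^{q+d-l}}{\Gamma(q+d-l+1)}
\end{equation}
for all real $q>0$. Differentiating at $q=1$ and changing the sign proves~(\ref{eq:main}).

\section{Degenerate Spectra and Special Cases}\label{sec:deg}
\subsection{Rank $r$ with $nr\geq m-1$}
We first regard the summand of~(\ref{eq:main}) as a function of $\bm{t}=(x_{i})_{i\in I}$. The quantity $P_{l}(\bm{y}_{I})$ is a polynomial in $\sigma_{I}$ and the power sums $\sum_{j\notin I}x_{j}^{k}$. Let $G(\bm{t})$ be $D_{I}$ times the sum over $l$ in~(\ref{eq:main}), after the substitutions
\begin{equation}
\sigma_{I}\to\sum_{a=1}^{n}t_{a},\qquad\sum_{j\notin I}x_{j}^{k}\to\tr X^{k}-\sum_{a=1}^{n}t_{a}^{k}.
\end{equation}
The function $G$ is symmetric, and it is holomorphic where $\operatorname{Re}\sum_{a}t_{a}>0$. With $\chi(t)=\det(t-X)$, we claim that
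\begin{equation}\label{eq:conf}
\E_{U}[S]=\frac{(-1)^{n(n-1)/2}}{n!}\sum_{\bm{\xi}\neq0}\Res_{\bm{t}=\bm{\xi}}\frac{\Delta(\bm{t})^{2}\,G(\bm{t})}{\chi(t_{1})\cdots\chi(t_{n})}
\end{equation}
whenever $nr\geq m-1$. Here each entry of $\bm{\xi}=(\xi_{1},\dots,\xi_{n})$ runs over the distinct eigenvalues of $X$, and only the tuple $(0,\dots,0)$ is omitted.

Suppose first that the $x_{i}$ are distinct and positive. Tuples with a repeated entry contribute nothing because of the factor $\Delta(\bm{t})^{2}$. Each set $I$ occurs $n!$ times, and
\begin{equation}
\prod_{i\in I}\chi'(x_{i})=(-1)^{n(n-1)/2}\,\Delta\big((x_{i})_{i\in I}\big)^{2}D_{I}.
\end{equation}
So~(\ref{eq:conf}) is the same as~(\ref{eq:main}). Its right side is an integral over contours in the right half plane that surround the spectrum, and is therefore continuous in $\bm{x}$. The left side is also continuous. This proves~(\ref{eq:conf}) for all positive definite $X$, of any trace.

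If $r<N$, apply this result to $X+\epsilon$ and let $\epsilon\downarrow0$. The residues at $\bm{\xi}+\epsilon$ with $\bm{\xi}\neq0$ converge to those in~(\ref{eq:conf}). At $(\epsilon,\dots,\epsilon)$, each variable has a pole of order $N-r$, and $\Delta(\bm{t})^{2}$ is homogeneous of degree $n(n-1)$ in $\bm{t}-\epsilon$. That residue is thus a linear combination, with bounded coefficients, of derivatives of $G$ of order at most
\begin{equation}
n(N-r-1)-n(n-1)=d-nr.
\end{equation}
Every term of $G$ contains $\sum_{a}t_{a}$ to a power of at least $d-m+2$, and at most one logarithm. The residue is therefore $O(\epsilon^{nr-m+2}|\ln\epsilon|)$, which tends to zero. This proves~(\ref{eq:conf}).

\subsection{Rank $r$ with $nr\leq m$}
In this range we apply the conversion to the entropy itself. In this subsection $\bm{x}=(x_{1},\dots,x_{r})$ lists only the positive eigenvalues, with no condition on their sum, and $X$ is $r\times r$. Put
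\begin{equation}
\tau(\bm{x})=\sum_{i=1}^{r}x_{i},\qquad T(\bm{x})=\sum_{i=1}^{r}x_{i}\ln x_{i},\qquad\Lambda(\bm{x})=\sum_{i<j}x_{i}x_{j}\frac{\ln x_{i}-\ln x_{j}}{x_{i}-x_{j}},
\end{equation}
where a term of $\Lambda$ with $x_{i}=x_{j}$ equals $x_{i}$. For $p\geq r$, let $\E_{p}$ denote the average over the nonzero eigenvalues $\bm{\theta}$ of $ZXZ^{\dag}$, with $Z$ a $p\times r$ Gaussian matrix.

\subsubsection{Calculating the induced entropy}
Let the $x_{i}$ be distinct. Number the columns of the Vandermonde determinant $\Delta(\bm{x})=\det(x_{i}^{r-1-b})$ by $b=0,\dots,r-1$. Let $h_{b}(q;\bm{x})$ be the determinant in which the exponent of column $b$ is raised by $q$, divided by $\Delta(\bm{x})$. The numerator is antisymmetric, so $h_{b}$ extends analytically to all positive $\bm{x}$. By Cramer's rule, $h_{b}$ is the coefficient of $t^{r-1-b}$ in the polynomial of degree less than $r$ that interpolates $t^{r-1-b+q}$ at the points $x_{i}$. Lagrange's formula then gives
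\begin{equation}\label{eq:hgen}
\sum_{b=0}^{r-1}u^{b}h_{b}(q;\bm{x})=\sum_{i=1}^{r}x_{i}^{q}\prod_{j\neq i}\frac{x_{i}-ux_{j}}{x_{i}-x_{j}}.
\end{equation}
At $q=1$ we have $h_{0}=\tau$, while $h_{b}=0$ for $b\geq1$ because two columns coincide.

Let $\eta_{b}$ be the derivative of $h_{b}$ with respect to $q$ at $q=1$. Differentiate~(\ref{eq:hgen}) in $q$ at $q=1$, and call the result $H(u)=\sum_{b}u^{b}\eta_{b}$. Evaluating $H(1)$, $H'(1)$, and $H(1)-N\int_{0}^{1}t^{N-1}H(1/t)\dd t$ gives, respectively,
\begin{equation}\label{eq:eta}
T=\sum_{b=0}^{r-1}\eta_{b},\qquad\Lambda=-\sum_{b=1}^{r-1}b\,\eta_{b},\qquad Q=-\sum_{b=1}^{r-1}\frac{b\,\eta_{b}}{N-b}.
\end{equation}
The last formula also provides the analytic extension of $Q$.

By~(\ref{eq:A8}),
\begin{equation}
\E_{p}\left[h_{b}(q;\bm{\theta})\right]=\frac{\Gamma(p-b+q)}{\Gamma(p-b)}\,h_{b}(q;\bm{x}).
\end{equation}
Differentiating at $q=1$ gives $\E_{p}[\eta_{0}]=p\,\eta_{0}(\bm{x})+p\,\psi_{0}(p+1)\tau(\bm{x})$, and $\E_{p}[\eta_{b}]=(p-b)\eta_{b}(\bm{x})$ for $b\geq1$. Together with~(\ref{eq:eta}), this yields
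\begin{align}
\E_{p}[T]&=p\,T(\bm{x})+\Lambda(\bm{x})+p\,\psi_{0}(p+1)\,\tau(\bm{x}),\label{eq:ET}\\
\E_{N}[Q]&=\Lambda(\bm{x}),\qquad\E_{N}[\tau]=N\tau(\bm{x}).\label{eq:EQ}
\end{align}
By continuity, (\ref{eq:ET}) remains valid for repeated eigenvalues. For $\bm{x}=1^{r}$, it is the Laguerre mean computed in~\cite{SR,Sen}.

\subsubsection{Converting back to the orbit}
Let $F(\bm{x})=\E_{U}[\tr(\rho_{A}\ln\rho_{A})]$, where $\rho$ has nonzero eigenvalues $\bm{x}$. Take $Y=ZXZ^{\dag}$ with $Z$ of size $N\times r$. As in Sec.~\ref{sec:relation}, the average $\E_{N}[F]$ is the mean of $T$ evaluated at the nonzero eigenvalues of $\tr_{B}Y$. In the representation~(\ref{eq:ptr}), the matrix $\widetilde{Z}$ is now of size $m\times nr$. Since $nr\leq m$, we may apply~(\ref{eq:ET}) with $p=m$ and with $\bm{x}^{(n)}$ in place of $\bm{x}$. Using $\Lambda(\bm{x}^{(n)})=n^{2}\Lambda(\bm{x})+\binom{n}{2}\tau(\bm{x})$, we find
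\begin{equation}
\E_{N}[F]=NT(\bm{x})+n^{2}\Lambda(\bm{x})+N\left(\psi_{0}(m+1)+\frac{n-1}{2m}\right)\tau(\bm{x}).
\end{equation}
The constant in parentheses equals $\psi_{0}(N+1)-S_{\rm P}$. Comparing with~(\ref{eq:ET}) and~(\ref{eq:EQ}) at $p=N$ shows that the function
\begin{equation}
\Omega=F-T-(n^{2}-1)Q+S_{\rm P}\,\tau
\end{equation}
satisfies $\E_{N}[\Omega]=0$ for every $\bm{x}$ with distinct positive entries.

Regard $\Omega$ as a unitarily invariant function of a positive definite $r\times r$ matrix $W$. The numbers $\bm{\theta}$ are the eigenvalues of a Wishart matrix whose covariance $\Sigma$ is any matrix with spectrum $\bm{x}$. Hence
\begin{equation}
\int_{W>0}\Omega(W)\,(\det W)^{N-r}\,\e^{-\tr(\Sigma^{-1}W)}\dd W=0
\end{equation}
for every positive definite $\Sigma$ with distinct eigenvalues. The integral converges absolutely: $F$ is continuous with polynomial growth, and each $\eta_{b}(\bm{\theta})\Delta(\bm{\theta})$ is a finite sum of monomials times logarithms, which is integrable against the remaining factors of the density~(\ref{eq:Aden}). A Laplace transform that vanishes on an open set comes from the zero function. So $\Omega=0$ almost everywhere, and then everywhere by continuity. Setting $\tau=1$ proves~(\ref{eq:low}).

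Every rank satisfies $nr\geq m-1$ or $nr\leq m$. The mean entropy is thus determined by~(\ref{eq:conf}) or~(\ref{eq:low}) for every spectrum.

\subsection{Special Cases}
\emph{Flat spectra.} Put $a=r-1-b$. The confluent limit of the determinant ratio $h_{b}$ is
\begin{equation}
h_{b}(q;1^{r})=\prod_{\substack{j=0\\j\neq a}}^{r-1}\frac{a+q-j}{a-j}.
\end{equation}
For $b\geq1$, the factor with $j=a+1$ is $1-q$, and the other factors telescope at $q=1$. This gives $\eta_{b}(1^{r})=-(r-b)/b$. These $\eta_{b}$ are homogeneous of degree one, since $h_{b}(1;\bm{x})=0$. For $x_{1}=\dots=x_{r}=1/r$ and $nr\leq m$, formula~(\ref{eq:low}) therefore becomes
\begin{equation}\label{eq:flat}
\E_{U}[S]=\ln r+S_{\rm P}-\frac{n^{2}-1}{r}\sum_{b=1}^{r-1}\frac{r-b}{mn-b},
\end{equation}
as stated in the abstract.

\emph{Two-sided bounds.} Let $b\geq1$ and $0<q<1$. The exponents in the numerator of $h_{b}$ are then strictly decreasing, so $h_{b}>0$ by the positivity of generalized Vandermonde determinants. Since $h_{b}=0$ at $q=1$, we have $\eta_{b}\leq0$. By~(\ref{eq:eta}), $\Lambda/N\leq Q\leq\Lambda/(N-r)$. As $r\leq N/n^{2}$ when $nr\leq m$, every spectrum in this range satisfies
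\begin{equation}
\left(1-\frac{1}{n^{2}}\right)\frac{n}{m}\Lambda(\bm{x})\leq S_{0}+S_{\rm P}-\E_{U}[S]\leq\frac{n}{m}\Lambda(\bm{x}).
\end{equation}

\emph{Mutual information and random channels.} Exchanging $m$ and $n$ gives the mean entropy $\E_{U}[S_{B}]$ of the other subsystem. Let $R$ be a reference system that purifies $\rho$. The mutual informations
\begin{equation}
I(A:B)=S+S_{B}-S_{0},\qquad I(R:B)=S_{0}+S_{B}-S
\end{equation}
then have exact averages as well. For a flat spectrum, the state of $RB$ is the Choi state of a random channel with input dimension $r$, output dimension $n$, and $m$ Kraus operators. Its entropy equals $S$, so~(\ref{eq:flat}) is the mean Choi entropy. The choice $m=nr$ corresponds to the uniform measure on all channels~\cite{KNPPZ}.

\emph{Two qubits.} For $m=n=2$ we have $K=12$, $d=4$, $a_{I,0}=-72/D_{I}$, and $a_{I,1}=12(2\sigma_{I}-1)/D_{I}$. The coefficients of $w^{0}$ and $w^{1}$ in~(\ref{eq:Phi}) at $z=0$ give $\sum_{I}\sigma_{I}^{4}/D_{I}=2$ and $\sum_{I}\sigma_{I}^{5}/D_{I}=5$. These reduce~(\ref{eq:main}) to the first line of Table~\ref{tab}. The table also lists some degenerate cases. Its last line is the mean Choi entropy of a uniformly random qubit channel.

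\begin{table}[h]
\caption{Special cases of the mean entropy.}\label{tab}
\renewcommand{\arraystretch}{2.0}
\begin{ruledtabular}
\begin{tabular}{lll}
$(m,n)$ & Spectrum & $\E_{U}[S]$\\\hline
$(2,2)$ & distinct eigenvalues & $\displaystyle\frac{29}{60}+\sum_{|I|=2}\frac{\sigma_{I}^{4}(5-4\sigma_{I})\ln\sigma_{I}}{10D_{I}}$\\
$(2,2)$ & pure & $\frac{1}{3}$\\
$(2,2)$ & flat, rank $2$ & $\frac{13}{5}\ln2-\frac{73}{60}$\\
$(2,2)$ & flat, rank $3$ & $\ln3-4\ln2+\frac{7}{3}$\\
$(4,2)$ & flat, rank $2$ & $\ln2+\frac{31}{105}$
\end{tabular}
\end{ruledtabular}
\end{table}

\appendix*
\section{Identities Used in Sections~\ref{sec:relation}--\ref{sec:deg}}
For a Gaussian matrix $Z$ with $p$ rows and a Hermitian matrix $H$,
\begin{equation}\label{eq:A1}
\E_{Z}\left[s_{\lambda}\left(ZHZ^{\dag}\right)\right]=[p]_{\lambda}\,s_{\lambda}(H).
\end{equation}
For any finite list of variables $\bm{y}$,
\begin{align}
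\sum_{i}y_{i}^{k}&=\sum_{b=0}^{k-1}(-1)^{b}s_{(k-b,1^{b})}(\bm{y}),\qquad k\geq1,\label{eq:A2}\\
\prod_{i}\frac{1-zwy_{i}}{1-wy_{i}}&=1+(1-z)\sum_{k\geq1}w^{k}\sum_{b=0}^{k-1}(-z)^{b}s_{(k-b,1^{b})}(\bm{y}),\label{eq:A3}\\
\prod_{i}(1-vy_{i})^{n}&=\sum_{l\geq0}(-v)^{l}s_{(1^{l})}\big(\bm{y}^{(n)}\big)=\sum_{\lambda}(-v)^{|\lambda|}s_{\lambda'}(1^{n})\,s_{\lambda}(\bm{y}).\label{eq:A4}
\end{align}
In the next three identities, $\bm{y}$ and $\bm{s}$ have $p$ entries. If $\phi$ is holomorphic near $0$ and the contours are sufficiently large circles, then
\begin{equation}\label{eq:A5}
\Delta(\bm{y})\,\B_{p}\Bigg[\prod_{i=1}^{p}\phi(y_{i})\Bigg]=c_{p}\oint\!\cdots\!\oint\Delta(-\bm{s})\prod_{i=1}^{p}\frac{\e^{s_{i}y_{i}}}{s_{i}^{p}}\,\phi(1/s_{i})\frac{\mathrm{d}s_{i}}{2\pi\mathrm{i}}.
\end{equation}
If $g$ is a symmetric Laurent polynomial, homogeneous of degree $\gamma>-p^{2}$, then
\begin{equation}\label{eq:A6}
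\Res_{\bm{s}=0}\Delta(-\bm{s})\,g(\bm{s})\prod_{i=1}^{p}\e^{s_{i}y_{i}}=0.
\end{equation}
If $g$ is symmetric and holomorphic near $(a,\dots,a)$ and $h$ is an integer, then
\begin{equation}\label{eq:A7}
\Res_{\bm{s}=(a,\dots,a)}\Delta(-\bm{s})\,g(\bm{s})\prod_{i=1}^{p}\frac{\e^{s_{i}y_{i}}}{(s_{i}-a)^{h}}=\begin{cases}0,&h<p,\\ c_{p}^{-1}\,\Delta(\bm{y})\,\e^{a\sum_{i}y_{i}}\,g(a,\dots,a),&h=p.\end{cases}
\end{equation}
Finally, in the notation of Sec.~\ref{sec:deg}\,B, for distinct $x_{i}$ and real $\alpha_{0},\dots,\alpha_{r-1}\geq0$,
\begin{equation}\label{eq:A8}
\E_{p}\left[\frac{\det\left(\theta_{i}^{\alpha_{b}}\right)}{\Delta(\bm{\theta})}\right]=\frac{\det\left(x_{i}^{\alpha_{b}}\right)}{\Delta(\bm{x})}\prod_{b=0}^{r-1}\frac{\Gamma(\alpha_{b}+p-r+1)}{\Gamma(p-b)}.
\end{equation}

\subsubsection*{Sources and Proofs of the Identities}
The moment formula~(\ref{eq:A1}) is classical~\cite{James,HSS}. Identities~(\ref{eq:A2})--(\ref{eq:A4}) are the hook expansion of a power sum, a consequence of Pieri's rule, and the dual Cauchy identity~\cite[Ch.~I]{Macdonald}.

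Formula~(\ref{eq:A5}) is in the spirit of the contour integrals of Br\'ezin and Hikami~\cite{BH}. To prove it, recall that $\Delta(\bm{y})s_{\lambda}(\bm{y})=\det(y_{i}^{\lambda_{j}+p-j})$ and $\prod_{j}(\lambda_{j}+p-j)!=c_{p}[p]_{\lambda}$. For a symmetric series $f$, the function $\Delta\,\B_{p}[f]$ is therefore $c_{p}$ times the result of applying the Borel transform $y^{k}\mapsto y^{k}/k!$ to $\Delta f$ in each variable. The Borel transform of a function $\beta$ is $(2\pi\mathrm{i})^{-1}\oint\e^{sy}\beta(1/s)\,s^{-1}\dd s$. Since $\Delta(1/s_{1},\dots,1/s_{p})=\Delta(-\bm{s})\prod_{i}s_{i}^{1-p}$, we obtain~(\ref{eq:A5}).

The residue in~(\ref{eq:A6}) is an antisymmetric polynomial in $\bm{y}$, homogeneous of degree $-\gamma-p-p(p-1)/2$. For $\gamma>-p^{2}$, this degree is less than $p(p-1)/2$, the degree of $\Delta(\bm{y})$. The polynomial must then vanish.

For~(\ref{eq:A7}), shift each $s_{i}$ by $a$ and expand $g$ into homogeneous components. The component of degree $j$, divided by $\prod_{i}s_{i}^{h}$, has degree $j-ph$. By~(\ref{eq:A6}), nothing contributes if $h<p$, and only $j=0$ contributes if $h=p$. That contribution is given by~(\ref{eq:A5}) with $\phi=1$.

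For~(\ref{eq:A8}), we use the fact that the eigenvalue density of the correlated complex Wishart matrix is proportional to~\cite{James,Forrester}
\begin{equation}\label{eq:Aden}
\Delta(\bm{\theta})\det\left(\e^{-\theta_{j}/x_{i}}\right)\prod_{j=1}^{r}\theta_{j}^{p-r}.
\end{equation}
By Andr\'eief's identity, the integral of $\det(\theta_{i}^{\alpha_{b}})/\Delta(\bm{\theta})$ against~(\ref{eq:Aden}) is
\begin{equation}
r!\det\left(\Gamma(\alpha_{b}+p-r+1)\,x_{i}^{\alpha_{b}+p-r+1}\right).
\end{equation}
Dividing by the same expression with $\alpha_{b}=r-1-b$, which is the normalization, gives~(\ref{eq:A8}).

\end{document}
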